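# Robust exact output regulation of nonlinear systems without a minimum-phase assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct one linear, infinite-dimensional, error-feedback regulator that drives the error exactly to zero for every plant in a ball of unstructured nonlinear uncertainty. The plant may be unstable, non-minimum-phase, multivariable and of any relative degree. The exogenous signals may be periodic or quasi-periodic, with no Diophantine condition. Within the range where the ball is robustly stabilizable, we find the exact radius up to which regulation is possible. We also prove the conjecture of Bin, Astolfi, Marconi and Praly for locally Lipschitz regulators: none of finite dimension is robust, for any plant and in any $C^r$ topology. Some regularity is needed there, because a merely continuous finite-dimensional regulator can make the error converge robustly.

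## 1. The problem and previous results

For linear plants, stabilizability, detectability and non-resonance yield a regulator whose error tends to zero for all nearby plants [2,3]. Extending this theorem to nonlinear plants is a long-standing problem, stated as open in [7]. The difficulty is that an unknown nonlinearity generates infinitely many harmonics of unknown size.

The best previous results known to me are these.

* **Finite-dimensional regulators.** Exact designs need structure, such as a finite-dimensional generator of all steady-state inputs [4,5]. Bin, Astolfi, Marconi and Praly [6] conjectured that, in general, no finite-dimensional regulator is robust. Theorem 5 of [7] shows that *there exist* problems for which no $C^1$ finite-dimensional regulator is robust in the $C^0$ topology.
* **Infinite-dimensional regulators.** Astolfi, Praly and Marconi [8] and Astolfi, Marx and van de Wouw [9] obtain exact regulation for *minimum-phase* plants and *periodic* signals. The note [10], of which I have seen only the abstract, proposes linear infinite-dimensional internal models as a general paradigm, including for quasi-periodic signals.
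* **Approximate regulation.** Without a minimum-phase assumption, finitely many harmonics of the error can be removed robustly, for periodic [11] and almost periodic [12] signals. A residual error remains.
* **Linear plants.** Sharp robustness margins are known for finitely many frequencies [13,14]. Infinite banks of oscillators are used in [15].

We remove the minimum-phase restriction, allow a dense set of frequencies, and obtain the sharp margin for nonlinear uncertainty.

The method comes from Xiang, Li and Hill's work on networks with dynamic edges [1]. They passify the system, attach a lossless internal model with small gain $\varepsilon$, subtract the steady state that this model predicts, and weight the model's energy by $1/\varepsilon$ in a Lyapunov function.

A non-minimum-phase plant cannot be passified by feedback. We passify it with a noncausal multiplier instead. A bank of oscillators can implement such a multiplier, since it needs only the multiplier's values at the oscillator frequencies.

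## 2. Results

The exosystem is $\dot\theta=\omega$ on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. The entries of $\omega$ are known and rationally independent, and $\theta$ is not measured. Put $\lambda_k=k\cdot\omega$ for $k\in\mathbb Z^d$, and let $\Lambda$ be the closure of $\{\lambda_k\}$. Thus $\Lambda=\omega\mathbb Z$ if $d=1$, and $\Lambda=\mathbb R$ if $d\ge2$.

The plant has input $u\in\mathbb R^m$ and measured error $e\in\mathbb R^m$:

$$
\begin{aligned}
\dot x&=Ax+B_1p+B_2u+w_1(\theta), &\qquad \dot z&=a(z,q,\theta),\\
q&=C_1x+D_{12}u, & p&=\varphi(z,q,\theta),\\
e&=C_2x+D_{21}p+D_{22}u+w_2(\theta).
\end{aligned}\tag{1}
$$

Only the matrices are known. The family $\mathcal F_\rho$ consists of all plants (1) with the following properties.

* The state $z$ has any finite dimension.
* The maps $w_1,w_2,a,\varphi$ are $C^\infty$, and $a,\varphi$ are globally Lipschitz in $(z,q)$.
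* For some $\alpha>0$, the increments between any two points $(z,q)$, at the same $\theta$, satisfy

$$2\,\delta z^T\delta a+|\delta\varphi|^2\le\rho^2|\delta q|^2-\alpha|\delta z|^2. \tag{2}$$

The *memoryless* members, with no $z$, are given by all smooth $\varphi(q,\theta)$ that are $\rho$-Lipschitz in $q$.

We assume **non-resonance**:

$$\mathcal R(s)=\begin{bmatrix}A-sI&B_2\\C_2&D_{22}\end{bmatrix}\quad\text{is invertible for all }s\in i\Lambda .$$

The transfer matrix from $p$ to $q$ under the constraint $e=0$ is

$$Z(s)=-\begin{bmatrix}C_1&D_{12}\end{bmatrix}\mathcal R(s)^{-1}\begin{bmatrix}B_1\\D_{21}\end{bmatrix}.$$

It may have unstable poles. Define

$$\rho_z=1\Big/\sup_{\lambda\in\Lambda}\|Z(i\lambda)\|.$$

Let $\rho_s$ be the reciprocal of the infimum of the closed-loop $H^\infty$ norm from $p$ to $q$, taken over all strictly proper finite-dimensional linear stabilizers $e\mapsto u$. This is the classical radius of robust stabilizability [16].

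**Theorem 1.**

(a) *Let $0<\rho<\min(\rho_s,\rho_z)$. There is one linear time-invariant regulator $e\mapsto u$ on a Hilbert space, with bounded input and output operators, that has the following property. For every plant in $\mathcal F_\rho$ there is a continuous map $X^\star$ on $\mathbb T^d$ such that $X^\star(\theta(t))$ is a closed-loop solution with $e\equiv0$. Every mild closed-loop solution $X$ satisfies*

$$\|X(t)-X^\star(\theta(t))\|^2+\int_0^t|e|^2\le C\,\|X(0)-X^\star(\theta(0))\|^2, \tag{3}$$

*with $C$ independent of the plant. Moreover $\|X(t)-X^\star(\theta(t))\|\to0$ and $e(t)\to0$.*

(b) *If $\rho>\rho_z$, then $\mathcal F_\rho$ contains a plant for which no input whatsoever gives a bounded state and $e\to0$.*

So whenever $\rho<\rho_s$, the threshold for exact regulation is $\rho_z$.

The next statement is a nonlinear version of the theorem of [2,3]. Let $(A,B,C)$ be square, with vector relative degree $(r_1,\dots,r_m)$, and let $c_j$ be the rows of $C$. Let the columns of $E$ be a basis of $\{v:c_jA^lv=0\text{ for }0\le l\le r_j-2\}$. Consider

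$$\dot x=Ax+Bu+E\varphi(x,u,\theta),\qquad e=Cx. \tag{4}$$

This is the usual normal form in error coordinates, with every equation outside the integrator chains uncertain. If all $r_j=1$, we may take $E=I$.

**Corollary 2.** *Suppose $(A,B,C)$ is stabilizable and detectable and has no invariant zero in $i\Lambda$. Then there are $\rho>0$, an integer $r$ and one linear regulator with the following properties.*

(i) *The conclusions of Theorem 1(a) hold for every smooth $\varphi$ that is $\rho$-Lipschitz in $(x,u)$.*

(ii) *Let $\varphi^\circ(x,u)$ be smooth, with $\varphi^\circ(0)=0$ and $D\varphi^\circ(0)=0$. There are a ball $\mathcal B$ about $0$ and $\delta>0$ such that, for every smooth $\varphi$ with $\|\varphi-\varphi^\circ\|_{C^r(\mathcal B\times\mathbb T^d)}<\delta$, all solutions with $\|X(0)\|<\delta$ are bounded and have $e\to0$.*

For the finite-dimensional question, consider arbitrary finite-dimensional systems

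$$\dot w=s(w),\quad \dot x=f(w,x,u),\quad y=h_y(w,x),\quad e=h(w,x),$$
$$\dot\xi=f_c(\xi,y,e),\quad u=h_c(\xi,y,e).$$

**Theorem 3.** *Let all these maps be locally Lipschitz. Fix a bounded trajectory $w(\cdot)$ whose $\omega$-limit set contains a non-equilibrium point. There is a nonzero finite-dimensional space of polynomial maps $\pi(w)$ such that, for almost every $\pi$ in it, the closed loop with $e=h(w,x)-\pi(w)$ has no bounded solution with $e\to0$.*

Such $\pi$ can be arbitrarily small, with all derivatives, on any compact set. So robustness fails for every plant and in every weak $C^r$ topology, $0\le r\le\infty$.

**Theorem 4.** *Let $0<\rho<\min(\rho_s,\rho_z)$. There is a finite-dimensional error-feedback regulator, with continuous vector field and output map, such that for every memoryless plant in $\mathcal F_\rho$ all solutions are bounded and have $e\to0$.*

**Example.** Take

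$$\dot x_1=x_1+x_2+\varphi(x_1,\theta),\qquad \dot x_2=x_1+u,\qquad e=x_2 .$$

The nominal transfer function $(s-1)/(s^2-s-1)$ is unstable and non-minimum-phase. Here $Z=1/(s-1)$, so $\rho_z=1$.

In the Youla parametrization $T_1+T_2KT_3$ of the map $p\mapsto q=x_1$, the term $T_1$ is strictly proper and $T_2,T_3$ have no finite zeros. The choice $K=-T_1/(T_2T_3(1+\tau s)^5)$ makes the norm tend to $0$ as $\tau\to0$, so $\rho_s=\infty$.

Hence for each $\rho<1$ one regulator handles every smooth $\varphi$ with $|\partial\varphi/\partial x_1|\le\rho$. At $\rho=1$ regulation is impossible, since $\varphi=1-x_1$ gives $\dot x_1=1+e$.

**Scope.** As in the linear theory, $\omega$ is not perturbed. The global statements need the bound (2), so they do not subsume high-gain results for minimum-phase plants. Theorem 4 concerns convergence along each solution, not the uniform limit-set property used in [7].

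## 3. Normalization and notation

Fix $\rho<\rho'<\min(\rho_s,\rho_z)$. Choose a stabilizer $\dot\xi=A_K\xi+B_Ke$, $u=C_K\xi+u'$, giving closed-loop norm less than $1/\rho'$. After a small shift, $A_K$ has no imaginary eigenvalue.

Absorb $\xi$ into $x$ and rename $u'$ as $u$. This preserves the form (1). It also preserves non-resonance and $Z$, because $e=0$ forces $\xi=0$ at imaginary $s$. Finally, replace $q$ by $\rho'q$.

Write $P_{jl}=C_j(sI-A)^{-1}B_l+D_{jl}$, with $D_{11}=0$. We now have

$$A\text{ Hurwitz},\qquad\|P_{11}\|_\infty<1,\qquad\sup_{i\Lambda}\|Z\|<1, \tag{5}$$

and (2) holds with $\kappa=\rho/\rho'<1$ in place of $\rho$. Also $P_{22}$ is invertible on $i\Lambda$, and $Z=P_{11}-P_{12}P_{22}^{-1}P_{21}$. Since $\Lambda$ is unbounded, $Z$ is proper and $\|Z(\infty)\|<1$.

Call a real rational matrix $H$ *admissible* if it has no pole on $i\Lambda$. It may be unstable or improper. Write $H^\sim(s)=H(-s)^T$ and $H_k=H(i\lambda_k)$. The sequence $H_k$ grows at most polynomially in $|k|$.

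The internal model lives in the real Hilbert space

$$\mathcal H=\{\eta\in\ell^2(\mathbb Z^d;\mathbb C^m):\eta_{-k}=\bar\eta_k\}.$$

Its generator is the skew-adjoint operator $(S\eta)_k=i\lambda_k\eta_k$. Let $b_k=(1+|k|)^{-L}$. For admissible $H$ with $m$ columns, set

$$[H]\eta=\sum_kb_kH_k\eta_k .$$

This vector is real. We fix $L>d/2$ so large that $[H]$ is bounded for each of the finitely many $H$ used below. Its adjoint is $[H]^*v=(b_kH_k^*v)_k$.

The regulator consists of the stabilizer above and

$$\dot\eta=S\eta+\varepsilon[Y]^*e,\qquad u=[U]\eta. \tag{6}$$

The letters $c,C$ denote positive constants.

## 4. Passification of the oscillator bank

**Proposition 5.** *Consider the linear part of (1), with $w_1=w_2=0$ and $p$ a free input. There are admissible $U,Y$, with $U^{-1}$ admissible, and $\varepsilon>0$ such that the closed loop with (6) has the following properties.*

(a) *A quadratic form $V$, equivalent to $|x|^2+\|\eta\|^2$, satisfies $\dot V\le|p|^2-|q|^2-c|e|^2$.*

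(b) *If $p\in L^2(0,\infty)$, then $(x,\eta)\to0$ in norm.*

Differential inequalities are meant in integrated form. It suffices to prove them for $\eta(0)\in D(S)$ and $p\in C^1$, and then use density.

### 4.1 The multiplier

Add a fictitious input $p'$ by replacing $u$ with $u+\mu p'$ in the plant, and rename $(p,p')$ as $p$. This changes

$$P_{11}\to[P_{11},\ \mu P_{12}],\qquad P_{21}\to[P_{21},\ \mu P_{22}],\qquad Z\to[Z,\ 0],$$

and introduces a term $D_{11}p$ in $q$. For small $\mu>0$, (5) still holds, and $P_{21}$ now has full row rank on $i\Lambda$. It suffices to treat this enlarged system and set $p'=0$ at the end.

There is a square $W$, with $W$ and $W^{-1}$ admissible, such that $P_{21}^\sim W$ is proper and injective on $i\Lambda\cup\{\infty\}$. To see this, write $P_{21}^\sim$ as a polynomial matrix divided by $\det(-sI-A)$, which has degree $n=\dim x$. A unimodular right factor $W_0$ makes the numerator column reduced [17, §6.3], with column degrees $n_j$. Take $W=W_0\operatorname{diag}((s+1)^{n-n_j})$.

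Define admissible matrices by

$$
\begin{aligned}
R&=(I-Z^\sim Z)^{-1}P_{21}^\sim W, & Q&=ZR,\\
U&=-P_{22}^{-1}P_{21}R, & \Pi&=(sI-A)^{-1}(B_1R+B_2U),\\
Y^\sim&=W^\sim-Q^\sim P_{12}P_{22}^{-1},\qquad & \Psi^\sim&=(Q^\sim C_1+Y^\sim C_2)(sI-A)^{-1}.
\end{aligned}
$$

On $i\Lambda$ the matrix $P_{21}(I-Z^*Z)^{-1}P_{21}^*$ is positive definite, so $U^{-1}$ is admissible. The matrices $R,Q$ are proper, and by compactness

$$R^*R-Q^*Q\ge cI\quad\text{on }i\Lambda\cup\{\infty\}. \tag{7}$$

The definitions give

$$s\Pi=A\Pi+B_1R+B_2U,\quad Q=C_1\Pi+D_{11}R+D_{12}U,\quad 0=C_2\Pi+D_{21}R+D_{22}U. \tag{8}$$

They also give

$$Q^\sim P_{11}+Y^\sim P_{21}=Q^\sim Z+W^\sim P_{21}=R^\sim,\qquad Q^\sim P_{12}+Y^\sim P_{22}=W^\sim P_{22}.$$

Consequently, for any vectors $x,p,u$ with corresponding outputs $q,e$,

$$\Psi^\sim\,(sx-Ax-B_1p-B_2u)=Q^\sim q+Y^\sim e-R^\sim p-W^\sim P_{22}u. \tag{9}$$

Put $\Gamma=[\Pi][Y]^*=\sum_k b_k^2\Pi_kY_k^*$ and $\Theta=\Gamma^T\Psi$. Although $\Psi$ may be improper, *$\Theta$ is strictly proper*. Indeed, apply (9) to $(x,p,u)=(\Pi_k,R_k,U_k)$ and use (8):

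$$(s-i\lambda_k)\Psi^\sim\Pi_k=Q^\sim Q_k-R^\sim R_k-W^\sim P_{22}U_k .$$

The right side is proper, since $\mu W^\sim P_{22}$ is a block of the proper matrix $W^\sim P_{21}$. So each $\Psi^\sim\Pi_k$ is strictly proper. The columns of $\Gamma$ lie in the span of the columns of the $\Pi_k$, which proves the claim.

### 4.2 A storage function without small divisors

Write $\hat p=[R]\eta$ and $\hat q=[Q]\eta$.

**Lemma 6.** *There are a bounded self-adjoint operator $J$ and a continuous seminorm $N$ on $\mathcal H$ such that*

$$2\langle J\eta,S\eta\rangle\le|\hat p|^2-|\hat q|^2-N(\eta)^2\qquad(\eta\in D(S)), \tag{10}$$
$$\|J\eta\|+|[\Theta]\eta|\le CN(\eta). \tag{11}$$

*Moreover, if $N(e^{St}\eta)=0$ for all $t\ge0$, then $\eta=0$.*

*Proof for $d=1$.* The matrices $K_{kl}=R_k^*R_l-Q_k^*Q_l$ are uniformly bounded, and $K_{kk}\ge cI$ by (7). Define

$$J_{kk}=0,\qquad J_{kl}=\frac{b_kb_lK_{kl}}{i(\lambda_l-\lambda_k)}\quad(k\ne l),\qquad N(\eta)^2=c\sum_kb_k^2|\eta_k|^2 .$$

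This block matrix is Hermitian and preserves the reality condition. Cauchy–Schwarz gives

$$|(J\eta)_k|\le Cb_k\sum_{l\ne k}\frac{b_l|\eta_l|}{|k-l|}\le C'b_kN(\eta).$$

It also gives $|[\Theta]\eta|\le CN(\eta)$, because $\Theta_k=O(1/(1+|k|))$. This proves (11). Next,

$$2\langle J\eta,S\eta\rangle=\sum_{k\ne l}b_kb_l\,\eta_k^*K_{kl}\eta_l=|\hat p|^2-|\hat q|^2-\sum_kb_k^2\,\eta_k^*K_{kk}\eta_k ,$$

which proves (10). The last assertion holds because $N$ is a norm.

*Proof for $d\ge2$.* Let $(A_0,B_0)$ be the state and input matrices of a minimal realization of the stacked matrix $(R;Q;\Theta)$. Since $\Lambda=\mathbb R$, the matrix $A_0$ has no imaginary eigenvalue. Put

$$\Xi=(sI-A_0)^{-1}B_0,\qquad\zeta=[\Xi]\eta,\qquad v=[I]\eta.$$

Then $\hat p$, $\hat q$ and $[\Theta]\eta$ are the outputs of this realization at state $\zeta$ and input $v$. Also $[\Xi]S\eta=A_0\zeta+B_0v$.

We use the strict Kalman–Yakubovich–Popov lemma [18]. It states that if $A_0$ has no imaginary eigenvalue, and a quadratic form $F(\zeta,v)$ is positive definite on the subspaces $\zeta=\Xi(i\lambda)v$ for all $\lambda\in\mathbb R\cup\{\infty\}$, then some symmetric $J_0$ satisfies

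$$2\zeta^TJ_0(A_0\zeta+B_0v)\le F(\zeta,v)-c(|\zeta|^2+|v|^2)\quad\text{for all }\zeta,v.$$

By (7), it applies to $F=|\hat p|^2-|\hat q|^2$. Take $J=[\Xi]^*J_0[\Xi]$ and $N^2=c(|\zeta|^2+|v|^2)$. Then (10) and (11) hold.

If $N(e^{St}\eta)\equiv0$, the absolutely convergent series $\sum_kb_ke^{i\lambda_kt}\eta_k$ vanishes for $t\ge0$. The $\lambda_k$ are distinct, so averaging against $e^{-i\lambda_kt}$ gives $\eta_k=0$. ∎

### 4.3 Proof of Proposition 5(a)

Subtract the steady state predicted by the internal model:

$$\tilde x=x-[\Pi]\eta,\qquad\tilde p=p-\hat p,\qquad\tilde q=q-\hat q.$$

Write $\tilde f=A\tilde x+B_1\tilde p$. By (6) and (8),

$$\dot{\tilde x}=\tilde f-\varepsilon\Gamma e,\qquad\tilde q=C_1\tilde x+D_{11}\tilde p,\qquad e=C_2\tilde x+D_{21}\tilde p. \tag{12}$$

By (5) and the strict bounded real lemma [16], some $M>0$ satisfies, for all $\tilde x,\tilde p$,

$$2\tilde x^TM\tilde f\le|\tilde p|^2-|\tilde q|^2-c(|\tilde x|^2+|\tilde p|^2). \tag{13}$$

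Apply (9) to $(\tilde x,\tilde p,0)$ at $s=i\lambda_k$, multiply on the left by $b_k\eta_k^*$, and sum over $k$. This gives

$$e^T[Y]\eta+\tilde x^T[\Psi]S\eta+\tilde f^{\,T}[\Psi]\eta=\hat p^T\tilde p-\hat q^T\tilde q. \tag{14}$$

Define

$$V=\varepsilon^{-1}\|\eta\|^2+\tilde x^TM\tilde x+2\tilde x^T[\Psi]\eta+\langle J\eta,\eta\rangle .$$

None of the operators here depends on $\varepsilon$. So for small $\varepsilon$, $V$ is equivalent to $|x|^2+\|\eta\|^2$.

Differentiate $V$, using $\langle\eta,S\eta\rangle=0$. Adding (10), (13) and twice (14) gives

$$
\begin{aligned}
\dot V\le{}&|p|^2-|q|^2-c(|\tilde x|^2+|\tilde p|^2)-N(\eta)^2\\
&+2\varepsilon\,e^T\big([Y][\Psi]^*\tilde x-\Gamma^TM\tilde x-[\Theta]\eta+[Y]J\eta\big).
\end{aligned}
$$

By (11) and (12), the last term is at most $C\varepsilon(|\tilde x|+|\tilde p|)(|\tilde x|+N(\eta))$, with $C$ independent of $\varepsilon$. For small $\varepsilon$ we obtain

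$$\dot V\le|p|^2-|q|^2-c'\big(|\tilde x|^2+|\tilde p|^2+N(\eta)^2\big). \tag{15}$$

Since $|e|\le C(|\tilde x|+|\tilde p|)$, part (a) follows. ∎

### 4.4 Proof of Proposition 5(b)

For $d\ge2$ the operator $S$ does not have compact resolvent, so the usual LaSalle argument is unavailable. We use a resolvent argument in the spirit of Tomilov [19].

First let $p=0$. By (15), the closed loop is a contraction semigroup $T(t)$ in the Hilbert norm $V^{1/2}$. Suppose $V$ is constant on an orbit. Then $\tilde x$, $\tilde p$ and $N(\eta)$ vanish on it. Hence $e=0$ and $\eta(t)=e^{St}\eta(0)$, and Lemma 6 shows that the orbit is zero. Thus the complexification of $T$ is completely non-unitary.

By the theorem of Sz.-Nagy and Foias, such a semigroup has a unitary dilation with absolutely continuous spectral measure [20, Theorem II.6.4 and §§III.8–9]. Let $\xi(t)$ be an orbit and let $\mathcal L$ denote the Laplace transform. It follows that, for some $h\in L^1(\mathbb R)$ and all $\sigma>0$,

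$$F_\sigma(\nu):=\sigma\|\mathcal L\xi(\sigma+i\nu)\|^2\le\int\frac{\sigma\,h(\lambda)\,d\lambda}{\sigma^2+(\nu-\lambda)^2}. \tag{16}$$

As $\sigma\downarrow0$, the right side converges to $\pi h$ in $L^1$ and almost everywhere.

We claim that $F_\sigma\to0$ almost everywhere. By (15), $\tilde x$ and $e$ lie in $L^2$, so their Laplace transforms have finite boundary values almost everywhere. Also

$$\mathcal L\eta(s)=(s-S)^{-1}\big(\eta(0)+\varepsilon[Y]^*\mathcal Le(s)\big).$$

For each fixed $g\in\ell^2$,

$$\sigma\|(\sigma+i\nu-S)^{-1}g\|^2=\sum_k\frac{\sigma|g_k|^2}{\sigma^2+(\nu-\lambda_k)^2}.$$

This is a multiple of the Poisson integral of a finite atomic measure. By Fatou's theorem it tends to zero for almost every $\nu$. Applying this to $\eta(0)$ and to the $m$ columns of $[Y]^*$ proves the claim.

By (16) and generalized dominated convergence, $\int F_\sigma\,d\nu\to0$. By Plancherel's theorem and the monotonicity of $\|\xi(t)\|$,

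$$\int F_\sigma\,d\nu=2\pi\sigma\int_0^\infty e^{-2\sigma t}\|\xi(t)\|^2dt\longrightarrow\pi\lim_{t\to\infty}\|\xi(t)\|^2 .$$

So every orbit of $T$ tends to zero.

Now let $p\in L^2$ and fix $\tau>0$. After time $\tau$ the state is the sum of an orbit of $T$ and the response to $p$ from the zero state. By (15), the latter has $V\le\int_\tau^\infty|p|^2$. Let $t\to\infty$ and then $\tau\to\infty$. ∎

## 5. The nonlinear regulator equations

**Proposition 7.** *For each plant in $\mathcal F_\rho$ there are smooth functions $x^\star,u^\star,p^\star$ and a continuous function $z^\star$ on $\mathbb T^d$ that solve (1), with $e=0$, along every trajectory $\theta(t)$.*

*Proof.* Given a smooth $p$ on $\mathbb T^d$, solve the linear equations of (1) with $e=0$ by Fourier series. Since $\mathcal R(i\lambda_k)^{-1}$ grows at most polynomially, the resulting $x,u$ are smooth. Moreover $q=\mathbf Zp+q_0$, where $\mathbf Z$ is the Fourier multiplier $Z_k$, and $q_0$ is a smooth function determined by $w_1,w_2$. It remains to solve a fixed-point equation for $p$.

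*A weak norm.* Let $\mathcal C$ denote the continuous vector-valued functions on $\mathbb T^d$. For $d=1$ let $\|f\|_*$ be the $L^2$ norm. For $d\ge2$ put

$$\|f\|_*^2=\sup_\theta\int_{\mathbb R}e^{-2\beta|t|}|f(\theta+\omega t)|^2dt,\qquad0<2\beta\le\alpha .$$

We claim that, for small $\beta$, $\mathbf Z$ extends to $\mathcal C$ with

$$\|\mathbf Zf\|_*\le\|f\|_*,\qquad\|\mathbf Zf\|_\infty\le\|f\|_\infty+C\|f\|_*. \tag{17}$$

For $d=1$ this follows from Parseval, Cauchy–Schwarz and $Z_k-Z(\infty)=O(1/|k|)$.

For $d\ge2$, $Z$ has no imaginary pole. Along orbits, $\mathbf Z$ therefore acts as $Z(\infty)$ plus convolution with a two-sided, exponentially decaying kernel $g$. Cauchy–Schwarz gives the second bound. The norm of this operator on $L^2(\mathbb R)$ is less than $1$ by (5). Conjugation by $e^{-\beta|t|}$ changes the operator by at most $\int\|g(t)\|(e^{\beta|t|}-1)\,dt$ in norm, which tends to zero with $\beta$. This gives the first bound.

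*The nonlinear operator.* Let $\partial_\omega$ be the derivative along the flow. For $q\in\mathcal C$ and $\sigma\in\mathbb R^d$, consider

$$\partial_\omega z=a(z,q,\cdot+\sigma).$$

By (2), this equation contracts at rate $\alpha/2$ along each orbit. So it has a unique solution $z\in\mathcal C$, the uniform limit of the solutions started from $0$ at time $-T$. Set $\Phi_\sigma(q)=\varphi(z,q,\cdot+\sigma)$.

Since $a_z+a_z^T\le-\alpha I$, the same argument shows that $\partial_\omega-a_z$ is an isomorphism from $\{z\in\mathcal C:\partial_\omega z\in\mathcal C\}$ onto $\mathcal C$. By the implicit function theorem, $\Phi$ is a $C^\infty$ map of $(\sigma,q)$.

For two inputs $q$, inequality (2) reads

$$\tfrac d{dt}|\delta z|^2+\alpha|\delta z|^2+|\delta\Phi|^2\le\kappa^2|\delta q|^2 .$$

Integrate this over a period if $d=1$, and against $e^{-2\beta|t|}$ if $d\ge2$. This gives the first bound in (18) below. Integrating against $e^{\alpha t}$ over $t\le0$ gives $\|\delta z\|_\infty\le C\|\delta q\|_*$. As $\varphi$ is Lipschitz in $z$ and $\kappa$-Lipschitz in $q$, we get the second bound:

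$$\|\delta\Phi\|_*\le\kappa\|\delta q\|_*,\qquad\|\delta\Phi\|_\infty\le\kappa\|\delta q\|_\infty+C\|\delta q\|_*. \tag{18}$$

*The fixed point.* By (17) and (18), the map

$$p\mapsto\Phi_\sigma\big(\mathbf Zp+q_0(\cdot+\sigma)\big)$$

is a contraction in the norm $\|\cdot\|_\infty+K\|\cdot\|_*$ for large $K$, uniformly in $\sigma$. This norm is equivalent to $\|\cdot\|_\infty$. So there is a unique fixed point $p_\sigma\in\mathcal C$, and it depends smoothly on $\sigma$ by the implicit function theorem.

Uniqueness gives $p_\sigma=p_0(\cdot+\sigma)$. Hence $p_0(\sigma)=p_\sigma(0)$ is a smooth function of $\sigma$. Take $p^\star=p_0$. ∎

## 6. Proofs of Theorem 1 and Corollary 2

**Theorem 1(a).** The closed loop is a globally Lipschitz perturbation of a linear group, so it has unique global mild solutions. Let $u^\star_k$ be the Fourier coefficients of $u^\star$, and define

$$\eta^\star_k(\theta)=b_k^{-1}U_k^{-1}u^\star_k\,e^{ik\cdot\theta}. \tag{19}$$

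The $u_k^\star$ decay faster than any power of $|k|$. So $\eta^\star$ is a continuous map into $\mathcal H$. It solves (6) with $e=0$ and output $u^\star$. Put $X^\star=(x^\star,z^\star,\eta^\star)$.

Let $\delta$ denote the difference between any solution and $X^\star(\theta(t))$. Then $(\delta x,\delta\eta)$ solves the linear system of Proposition 5, with input $\delta p$ and outputs $\delta q,e$. Adding (2) gives

$$\tfrac d{dt}\big(V+|\delta z|^2\big)\le-(1-\kappa^2)|\delta q|^2-c|e|^2 .$$

This proves (3) and shows that $\delta q\in L^2$. By (2), $\delta p\in L^2$ and $\delta z\to0$. Proposition 5(b) gives $(\delta x,\delta\eta)\to0$. Therefore $\delta u$, $\delta q$, $\delta p$ and $e$ tend to zero. ∎

**Theorem 1(b).** Here we use the original data, without the normalization of Section 3. If $\rho>\rho_z$, then $\rho\|Z_k\|>1$ for some $k$.

The standard construction in the converse small-gain theorem [16, proof of Theorem 9.1] gives a stable, proper, real rational $\Delta$ with $\|\Delta\|_\infty=1/\|Z_k\|<\rho$ and $I-\Delta(i\lambda_k)Z_k$ singular. By the strict bounded real lemma, $p=\Delta q$ has a realization satisfying (2).

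The resulting unforced linear plant, with state $\mathbf x=(x,z)$, has a nonzero solution $(\mathbf x,u)$ proportional to $e^{i\lambda_kt}$ with $e=0$. So its square system matrix is singular at $i\lambda_k$. Let $l^*=(l_1^*,l_2^*)$ be a nonzero left null vector, chosen real if $k=0$.

Add the forcing $\operatorname{Re}(le^{ik\cdot\theta})$ to the equations for $(\dot{\mathbf x},e)$. The plant remains in $\mathcal F_\rho$. For every input,

$$\tfrac d{dt}\big(e^{-ik\cdot\theta}l_1^*\mathbf x\big)=e^{-ik\cdot\theta}\big(l^*\operatorname{Re}(le^{ik\cdot\theta})-l_2^*\,e(t)\big).$$

If $e(t)\to0$, the right side has time average $|l|^2/2$, or $|l|^2$ when $k=0$. So $\mathbf x$ is unbounded. ∎

**Corollary 2.** Take $q=(x,u)$ and $B_1=E$. Stabilizability and detectability give $\rho_s>0$.

Suppose $sx=Ax+Bu+Ep$ and $Cx=0$. Induction gives $c_jA^lx=0$ for $l<r_j$, and then

$$c_jA^{r_j}x+c_jA^{r_j-1}(Bu+Ep)=0 .$$

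The decoupling matrix is invertible, so $u=Fx+Gp$ for constant matrices $F,G$. Hence $x=(sI-A-BF)^{-1}(BG+E)p$, and $Z$ is proper. It has no pole on $i\Lambda$, so $\rho_z>0$. Theorem 1 gives (i).

For (ii), choose a cutoff $\chi(q)$, equal to $1$ near $0$ and supported in a small ball $\mathcal B$, such that $\chi\varphi^\circ$ is $\rho/2$-Lipschitz. For small $\delta$, part (i) applies to $\chi\varphi$.

The fixed-point equation is $p^\star=(\chi\varphi)(\mathbf Zp^\star,\cdot)$. The contraction norm and constant of Section 5 are the same for all these memoryless plants. Since $\varphi(0,\cdot)=O(\delta)$, we have $\|p^\star\|_\infty=O(\delta)$.

For a multi-index $\gamma$ with $1\le|\gamma|\le r$, differentiation gives

$$\partial^\gamma p^\star=(\chi\varphi)_q\,\mathbf Z\,\partial^\gamma p^\star+\text{remainder}.$$

The linear operator on the right is a contraction in the same norm. Each term of the remainder contains either a $\theta$-derivative of $\varphi$ or a lower-order derivative of $\mathbf Zp^\star$. By induction, $\|p^\star\|_{C^r}=O(\delta)$.

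The Fourier multipliers taking $p^\star$ to $x^\star$ and to (19) have fixed polynomial growth. For a fixed large $r$ it follows that $\sup_\theta\|X^\star\|=O(\delta)$. By (3), solutions with $\|X(0)\|<\delta$ remain $O(\delta)$. For small $\delta$ they stay where $\chi=1$, so they solve the original equation. ∎

## 7. Proof of Theorem 3

Let $\bar w$ be the non-equilibrium limit point, let $\bar w(t)$ be its orbit, and put $D=\dim x+\dim\xi+1$. Choose times $0<t_1<\dots<t_D$ at which the points $\bar w(t_j)$ are distinct. Choose scalar polynomials with $\pi_l(\bar w(t_j))=\delta_{lj}$. For $v\in\mathbb R^D$, let $\pi$ have first component $\sum_lv_l\pi_l$ and all other components zero.

Consider the auxiliary closed loop in which the regulator's input $e$ is replaced by $0$. It does not depend on $v$. Start it at $(\bar w,x_0,\xi_0)$ and set

$$F(x_0,\xi_0)=\big(h_1(\bar w(t_j),x(t_j))\big)_{j=1}^D,$$

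where $h_1$ is the first component of $h$. The map $F$ is locally Lipschitz on an open subset of $\mathbb R^{D-1}$. So its image has measure zero in $\mathbb R^D$.

Suppose the true closed loop with parameter $v$ has a bounded solution with $e\to0$. Its $\omega$-limit set is invariant, satisfies $e=0$, and contains a point of the form $(\bar w,x_0,\xi_0)$. The orbit of that point solves the auxiliary system, and along it $h_1=\sum_lv_l\pi_l$. Thus $v=F(x_0,\xi_0)$ lies in the null set. ∎

## 8. Proof of Theorem 4

We search along a space-filling curve, in the spirit of Mårtensson's universal stabilizer [21].

Normalize as in Section 3. Let $\delta x,\delta u$ be the deviations from the steady state of Proposition 7. For memoryless plants, the bounded real inequality (13) and $|\delta p|\le|\delta q|$ give

$$\tfrac d{dt}\,\delta x^TM\delta x\le-c|\delta x|^2+C|\delta u|^2 .$$

So there are $\gamma,C_0>0$, independent of the plant, such that

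$$|\delta x(t)|+|e(t)|\le C_0\max\Big\{e^{-\gamma t}|\delta x(0)|,\ \sup_{0\le\tau\le t}e^{-\gamma(t-\tau)}|\delta u(\tau)|\Big\}. \tag{20}$$

*The curve.* The functions $\mathbb T^d\to\mathbb R^m$ with sup norm and Lipschitz constant at most $1$ form a compact convex subset of $\mathcal C$. By the Hahn–Mazurkiewicz theorem, this set is the image of a continuous loop based at $0$.

Concatenate the multiples of this loop by $j=1,2,\dots$. Traverse the $j$th over a time of at least $1$, and so slowly that it varies by at most $1/j$ on unit intervals. Extend by $0$ to negative arguments. The result is a uniformly continuous $G:\mathbb R\to\mathcal C$ that takes every Lipschitz function as a value at arbitrarily large arguments. Let $\mathfrak m$ be a concave, strictly increasing, unbounded modulus of continuity for $G$.

*The regulator.* Add to the stabilizer the states $(\vartheta,\sigma)\in\mathbb T^d\times\mathbb R$, with

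$$\dot\vartheta=\omega,\qquad\dot\sigma=\tfrac\gamma2\,\mathfrak m^{-1}(|e|/C_0),\qquad u=G(\sigma)(\vartheta).$$

*Convergence.* Take any maximal solution. Choose $\sigma^\star>\sigma(0)$ with

$$G(\sigma^\star)=u^\star\big(\cdot+\theta(0)-\vartheta(0)\big),\qquad\mathfrak m(\sigma^\star-\sigma(0))\ge|\delta x(0)| .$$

Put $\ell=\sigma^\star-\sigma$. While $\ell\ge0$, we have $|\delta u|\le\mathfrak m(\ell)$.

Suppose there is a first time $t\ge0$ at which $\dot\sigma\ge\gamma\ell$. Then $0<\ell(\tau)\le e^{\gamma(t-\tau)}\ell(t)$ for $\tau\le t$. By concavity,

$$\mathfrak m(\ell(\tau))\le e^{\gamma(t-\tau)}\mathfrak m(\ell(t)).$$

Now (20) gives $|e(t)|\le C_0\,\mathfrak m(\ell(t))$. Hence $\dot\sigma(t)\le\gamma\ell(t)/2$, a contradiction.

Therefore $\ell$ stays positive, and $\sigma$ is nondecreasing and bounded. By (20), the solution is bounded and exists for all time. The function $\dot\sigma$ is then integrable and uniformly continuous, so it tends to zero by Barbalat's lemma. Thus $e\to0$. ∎
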